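\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}

\title{\bf On Steiner triple systems with prescribed bicolourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bicolouring of a Steiner triple system is a partition of its points into colour classes such that
every triple meets exactly two classes. The chromatic spectrum of the system records, for each $m$,
the number $r_m$ of its bicolourings with $m$ classes. We prove that every non-zero, finitely
supported sequence $(r_3,r_4,\ldots)$ of non-negative integers is the chromatic spectrum of a
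Steiner triple system of each sufficiently large order $v\equiv 1,3\pmod 6$, subject only to a known
necessary condition on $v$ when $r_3>0$. This determines the feasible sets of Steiner triple
systems. We also prove, for all sufficiently large orders, the conjecture of Colbourn, Dinitz and
Rosa on bicolourings with three classes.
\end{abstract}

\section{Introduction}

A \emph{Steiner triple system} of order $v$, or STS$(v)$, consists of a set of $v$ points and a
collection of $3$-subsets, called triples, which covers each pair of points exactly once. One exists
precisely when $v\equiv1,3\pmod 6$, and we call these orders \emph{admissible}. In a \emph{partial
triple system} each pair is covered at most once, and the uncovered pairs form a graph called the
\emph{leave}.

A triple is \emph{bichromatic} under a colouring of the points if it receives exactly two colours.
A \emph{bicolouring} of a (partial) triple system is a colouring under which every triple is
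bichromatic, and it is an \emph{$m$-bicolouring} if it uses exactly $m$ colours. Colourings which
differ only in the names of the colours are regarded as equal. If a system has $r_m$
$m$-bicolourings for each $m$, then $(r_m)$ is its \emph{chromatic spectrum} and $\{m:r_m>0\}$ is
its \emph{feasible set}.

Suppose that a bicolouring of an STS$(v)$ has classes of sizes $s_1,\ldots,s_m$. Each triple covers
zero or two of the pairs joining two given classes, and covers exactly one monochromatic pair. Hence
\begin{itemize}
\item[(i)] exactly one of $s_1,\ldots,s_m$ is odd; and
\item[(ii)] $3(s_1^2+\cdots+s_m^2)=v^2+2v$.
\end{itemize}
We call a list $(s_1,\ldots,s_m)$ of positive integers with sum $v$ an \emph{$m$-split} of $v$ if it
satisfies (i) and (ii). Only admissible orders have splits. For $v>3$, condition (ii) forces
$m\geq3$, so we index spectra from $m=3$. When $m=3$ it can be rewritten as $v=x^2+xy+y^2$, where
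$x=s_1-s_2$ and $y=s_2-s_3$. An odd $v$ has this form if and only if
\begin{itemize}
\item[(iii)] every prime congruent to $5$ modulo $6$ divides $v$ to an even power.
\end{itemize}

Bicolourings come from Voloshin's theory of mixed hypergraphs. Milazzo and Tuza \cite{MT} showed
that a bicolouring of a Steiner triple system of order at most $2^h-1$ has at most $h$ colours.
Colbourn, Dinitz and Rosa \cite{CDR} found condition (iii), gave small examples and a multiplication
theorem, and conjectured that the necessary conditions on the class sizes of a $3$-bicolouring are
sufficient. (The split $(2,2,5)$ has to be set aside, since there cannot be two classes of size $2$.)
Early work is surveyed in \cite{MTV}, and it has recently been shown that almost all Steiner triple
systems have no bicolouring \cite{Unc}.

The feasible sets of general mixed hypergraphs were determined in \cite{JMTVW}. Arbitrary spectra
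were realised by Kr\'al' \cite{Kr} and, with $3$-uniform hypergraphs, by Zhao, Diao and Wang
\cite{ZDW}. For Steiner triple systems, even the existence of a feasible set with a gap was
established only recently, when Graham found by computer an STS$(39)$ with feasible set $\{3,5\}$
(see \cite{Gi}). Starting from a system of Caleshu with feasible set $\{10,11\}$, Gionfriddo
\cite{Gi} constructed, for each $h\geq 11$, a system whose feasible set is an interval with maximum
$h$ and minimum at most $h-\lfloor h/11\rfloor$. We show that every spectrum occurs, and we find all
the large orders for which it does.

\begin{theorem}\label{Main}
Let $r_3,r_4,\ldots$ be non-negative integers whose sum is finite and positive. Then there is an
integer $v_0$ such that, for $v\geq v_0$, an {\rm STS}$(v)$ with chromatic spectrum
$(r_3,r_4,\ldots)$ exists if and only if $v$ is admissible and either $r_3=0$ or $v$ satisfies
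{\rm(iii)}.
\end{theorem}

In particular, every finite non-empty set of integers greater than $2$ is the feasible set of
infinitely many Steiner triple systems. Our second theorem proves the conjecture of Colbourn, Dinitz
and Rosa for all but finitely many orders. We do not treat the remaining orders, and we give no
explicit bound in either theorem.

\begin{theorem}\label{Three}
For every sufficiently large $v$ and every $3$-split $(s_1,s_2,s_3)$ of $v$, there is an
{\rm STS}$(v)$ which has a bicolouring with classes of sizes $s_1,s_2,s_3$, and no other
bicolouring.
\end{theorem}

Our strategy is taken from the work of Horsley and Pike \cite{HP} on weak chromatic numbers. They
restrict the family of graphs in a theorem of Lamken and Wilson \cite{LW} so that the resulting
group divisible design comes with the desired colouring, and they plant a partial design which
excludes the undesired colourings. We do this for several colourings at once. Because (ii) is an
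exact quadratic equation, we cannot finish as they do, by filling groups with smaller designs.
Instead we inflate the group divisible design, make a sparse correction, and complete each inflated
block separately. Keevash's general theory \cite{Ke} may offer another route to this completion, but
we do not need it.

Section 2 collects the results we quote and constructs the group divisible designs. Section 3 shows
that (i) and (ii), imposed on each colouring separately, are the only arithmetic obstacles to the
correction. The partial system to be planted is found in Section 4, and the construction is carried
out in Section 5. In Section 6 we find suitable splits and deduce Theorems \ref{Main} and
\ref{Three}.

\section{Preliminary definitions and results}

We write $[n]$ for $\{1,\ldots,n\}$ and $\|\cdot\|$ for the maximum norm. A \emph{$3$-GDD of type
$g^t$} is a partial triple system whose points are partitioned into $t$ groups of size $g$, and which
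covers a pair if and only if its points lie in different groups.

For a finite set $E$, let $K_t^{(E)}$ be the digraph on $[t]$ having one arc of each colour in $E$
from $a$ to $b$, for all distinct $a$ and $b$. For a digraph $H$ with arcs coloured from $E$, let
$\mu(H)\in\Z^E$ count the arcs of each colour.

\begin{theorem}[\cite{LW}]\label{LW}
Let $\mathcal H$ be a finite family of simple digraphs with arcs coloured from $E$. Suppose that the
all-ones vector is a linear combination of the vectors $\mu(H)$, $H\in\mathcal H$, with strictly
positive rational coefficients. Then there is a positive integer $M$ such that $K_t^{(E)}$ decomposes
into copies of members of $\mathcal H$ for all sufficiently large $t\equiv1\pmod M$.
\end{theorem}

Here $M$ may be taken to be the product of the two moduli $\alpha(\mathcal H)$ and
$\beta(\mathcal H)$ of \cite{LW}. The next result combines \cite{BKLOT} with \cite{BD}.

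\begin{theorem}[\cite{BKLOT,BD}]\label{Tri}
There is an $\epsilon_0>0$ such that the following holds for all sufficiently large $n$. Let $G$ be a
tripartite graph with parts of size $n$. Suppose that each vertex has equally many neighbours in the
two other parts, and has at least $(1-\epsilon_0)n$ in each. Then $G$ decomposes into triangles.
\end{theorem}

We need three standard facts about integral combinations. The first can be found in \cite{Sc}, and
we use it as it is used in \cite{HP,LW}.

\begin{lemma}\label{Dual}
A rational vector $b$ is an integral combination of rational vectors $b_1,\ldots,b_q$ if and only if
$y\cdot b\in\Z$ for every rational vector $y$ with $y\cdot b_1,\ldots,y\cdot b_q\in\Z$.
\end{lemma}

\begin{lemma}\label{Bounded}
Let $B$ be an integer matrix and let $\mathcal L$ be the lattice generated by its columns. There is a
constant $C$ with the following properties.
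\begin{itemize}
\item[(a)] Each $b\in\mathcal L$ equals $Bz$ for some integer vector $z$ with $\|z\|\leq C\|b\|$.
\item[(b)] Let $D\geq1$, let $b_1,\ldots,b_n\in\mathcal L$ have norm at most $D$, and let $z$ be an
integer vector with $Bz=\sum_xb_x$ and $\|z\|\leq nD$. Then $z=\sum_xz_x$ for integer vectors $z_x$
with $Bz_x=b_x$ and $\|z_x\|\leq CD$.
\end{itemize}
\end{lemma}

\begin{proof}[{\bf Proof}]
For (a), fix a basis of $\mathcal L$, choose an integer preimage of each basis vector, and extend
linearly. For (b), take $z'_x$ with $Bz'_x=b_x$ as in (a). Then $z-\sum_xz'_x$ lies in the integer
kernel of $B$, and has coefficients $O(nD)$ with respect to a fixed basis of that kernel. Share each
coefficient as evenly as possible among the $n$ vectors $z'_x$.
\end{proof}

\begin{lemma}\label{Even}
Let $L$ be a graph with at least two vertices, any two of which have a common neighbour. Then every
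vector in $\Z^{V(L)}$ with even sum is an integral combination of the incidence vectors of edges of
$L$.
\end{lemma}

\begin{proof}[{\bf Proof}]
Paths of length two give all differences of unit vectors, and hence all vectors with sum zero. Now
add a multiple of any one edge.
\end{proof}

Call a vector $p=(p_1,\ldots,p_m)$ of positive rationals \emph{interior} if $m\geq 3$,
$\sum_cp_c=1$, $\sum_cp_c^2=\frac13$, and
\begin{equation}\label{Strict}
3\sum_{c\in J}p_c^2>\Big(\sum_{c\in J}p_c\Big)^2\quad\hbox{for each non-empty proper subset $J$ of
$[m]$.}
\end{equation}
For example, $(\frac13,\frac13,\frac13)$ is interior.

From here until the end of Section 5 we fix interior vectors $p^{(1)},\ldots,p^{(k)}$ of lengths
$m_1,\ldots,m_k$, where $k\geq1$. The elements of $\Lambda=[m_1]\times\cdots\times[m_k]$ are called
\emph{labels}, and for a label $\alpha$ we put $p_\alpha=\prod_\ell p^{(\ell)}_{\alpha_\ell}$. Any set
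whose elements carry labels has $k$ colourings $\phi_1,\ldots,\phi_k$, where $\phi_\ell$ reads the
$\ell$th coordinate of the label. A triple of labels (repeats permitted), or of labelled elements, is
\emph{allowed} if it is bichromatic under every $\phi_\ell$. Two labels are \emph{opposite} if they
differ in every coordinate. If $\alpha$ and $\beta$ are opposite then $(\alpha,\alpha,\beta)$ is
allowed. Since each $m_\ell\geq3$, any two labels have a common opposite.

\begin{lemma}\label{Labels}
\begin{itemize}
\item[(a)] For all labels $\alpha,\alpha',\gamma$ there is a label $\beta$ such that
$(\alpha,\beta,\gamma)$ and $(\alpha',\beta,\gamma)$ are allowed.
\item[(b)] There is a symmetric function $\nu:\Lambda^3\to\Q$, positive on allowed triples and zero
elsewhere, such that $\sum_\gamma\nu(\alpha,\beta,\gamma)p_\gamma=1$ for all labels $\alpha,\beta$.
\end{itemize}
\end{lemma}

\begin{proof}[{\bf Proof}]
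It is enough to treat $k=1$, because $\beta$ can be chosen one coordinate at a time and $\nu$ can be
taken to be a product over the coordinates.

For (a), take $\beta=\gamma$ if both $\alpha$ and $\alpha'$ differ from $\gamma$. If just one of them
differs from $\gamma$, let $\beta$ be that one. If neither does, take any $\beta\neq\gamma$.

For (b), we first find positive rationals $x_{ab}$, for distinct colours $a$ and $b$, such that
$x_{ab}+x_{ba}=p_ap_b$ and $\sum_{b\neq a}x_{ab}=p_a^2$. This is a transportation problem in which
each pair $\{a,b\}$ divides a supply $p_ap_b$ between its two members, and each $a$ has demand
$p_a^2$. Total supply equals total demand because $\sum_cp_c^2=\frac13$. Inequality (\ref{Strict})
says that the supply of the pairs inside $J$ is strictly less than the demand of $J$. Both statements
remain true after each pair has sent a small positive rational amount, the same in every case, to
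each of its members. The max-flow min-cut theorem then distributes what remains. Now put
$\nu(a,a,b)=x_{ab}/(p_a^2p_b)$ and extend by symmetry.
\end{proof}

Fix a positive integer $g$ such that every $gp_\alpha$ is an integer, and a set $\Gamma$ of $g$
elements of which $gp_\alpha$ have label $\alpha$, for each $\alpha$. Applying $\nu$ to labelled
elements in the obvious way, we have
\begin{equation}\label{Sum}
\sum_{z\in\Gamma}\nu(\alpha,\beta,z)=g\quad\hbox{for all labels $\alpha,\beta$.}
\end{equation}
The next lemma is our counterpart of the group divisible designs with blocking systems in \cite{HP}.

\begin{lemma}\label{GDD}
There is a positive integer $M$ such that, for all sufficiently large $t\equiv1\pmod M$, there is a
$3$-GDD on $[t]\times\Gamma$ with groups $\{a\}\times\Gamma$ in which every triple is allowed. Here
$(a,z)$ has the label of $z$.
\end{lemma}

\begin{proof}[{\bf Proof}]
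Let $E=\Gamma\times\Gamma$. For each allowed $(z_1,z_2,z_3)\in\Gamma^3$, form the complete digraph on
$[3]$ in which the arc from $a$ to $b$ has colour $(z_a,z_b)$, and give it weight
$\nu(z_1,z_2,z_3)/(6g)$. By (\ref{Sum}), the arcs of each colour have total weight $1$. So Theorem
\ref{LW} gives a decomposition of $K_t^{(E)}$ into these digraphs. Replace a copy on the vertices
$a_1,a_2,a_3$ by the triple $\{(a_1,z_1),(a_2,z_2),(a_3,z_3)\}$. For $a\neq a'$, the pair
$\{(a,z),(a',z')\}$ is covered exactly once, because exactly one copy contains the arc of colour
$(z,z')$ from $a$ to $a'$.
\end{proof}

We fix this $M$, and one such GDD with $t\geq5$. Let $I=[t]\times\Gamma$ be its point set, let
$N=gt$, and let $\cM$ be its set of triples. We call the elements of $I$ \emph{indices}. A pair or
triple is \emph{transverse} if its members lie in distinct groups. Let $\cA$ be the set of all
allowed transverse triples of indices, so that $\cM\subseteq\cA$.

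For a positive integer $n$, let $V_0=I\times[n]$ and call $C_i=\{i\}\times[n]$ the \emph{cluster} of
$i$. The points of $C_i$ inherit the label and the group of $i$. Thus $V_0$ has $t$ groups, each a
copy of $\Gamma\times[n]$.

\section{Integral solutions}

The purpose of this section is to prove Lemma \ref{Correction}, which will tell us how many triples
of each kind to place through each point. Call a labelled set $V$ \emph{balanced} if, for each
$\ell\in[k]$, the class sizes of $\phi_\ell$ form an $m_\ell$-split of $|V|$. We work first with
labels, then with clusters, and finally with points.

\begin{lemma}\label{LabelLattice}
Let $f:\Lambda^2\to\Q/\Z$ be symmetric, and suppose that
$f(\alpha,\beta)+f(\beta,\gamma)+f(\alpha,\gamma)=0$ whenever $(\alpha,\beta,\gamma)$ is allowed. Then
the sum of $f$ over all unordered pairs of distinct points of a balanced set is $0$.
\end{lemma}

\begin{proof}[{\bf Proof}]
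We begin with the following claim.
\begin{itemize}
\item[$(*)$] If $\gamma$ and $\gamma'$ differ only in coordinate $\ell$, then
$\Delta(\alpha)=f(\alpha,\gamma)-f(\alpha,\gamma')$ depends on $\alpha$ only through $\alpha_\ell$.
\end{itemize}
Suppose that $\alpha_\ell=\alpha'_\ell=a$, and let $b$ be the image of $a$ under the transposition
$(\gamma_\ell\ \gamma'_\ell)$. Both $(a,b,\gamma_\ell)$ and $(a,b,\gamma'_\ell)$ are bichromatic. Take
$\beta$ from Lemma \ref{Labels}(a) and change its $\ell$th coordinate to $b$. Then the four triples
in $\{\alpha,\alpha'\}\times\{\beta\}\times\{\gamma,\gamma'\}$ are allowed, and so
$\Delta(\alpha)=-\Delta(\beta)=\Delta(\alpha')$. This proves $(*)$.

Fix a label $o$, and let $o[\ell,c]$ be $o$ with its $\ell$th coordinate changed to $c$. Given
$\gamma$, let $\gamma^\ell$ agree with $\gamma$ in the first $\ell$ coordinates and with $o$ in the
rest. Then
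$$f(\alpha,\gamma)-f(\alpha,o)-f(o,\gamma)+f(o,o)=\sum_{\ell=1}^k
\big(f(\alpha,\gamma^\ell)-f(\alpha,\gamma^{\ell-1})-f(o,\gamma^\ell)+f(o,\gamma^{\ell-1})\big).$$
By $(*)$ we may replace $\alpha$ by $o[\ell,\alpha_\ell]$ in the $\ell$th summand. By $(*)$ and the
symmetry of $f$, we may then replace $\gamma^\ell$ by $o[\ell,\gamma_\ell]$ and $\gamma^{\ell-1}$ by
$o$. So there are symmetric functions $z_\ell$ such that
\begin{equation}\label{Additive}
f(\alpha,\gamma)=f(\alpha,o)+f(\gamma,o)-f(o,o)+\sum_\ell z_\ell(\alpha_\ell,\gamma_\ell).
\end{equation}

If $\alpha$ and $\beta$ are opposite then $f(\alpha,\alpha)=-2f(\alpha,\beta)=f(\beta,\beta)$. Any two
labels have a common opposite, so $f(\alpha,\alpha)$ is constant. Putting $\gamma=\alpha$ in
(\ref{Additive}) now shows that $2f(\alpha,o)$ is a sum of functions of single coordinates of
$\alpha$. Every element of $\Q/\Z$ can be halved, so $f(\alpha,o)$ differs from such a sum by a
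function $\sigma(\alpha)$ with $2\sigma=0$. Hence there are symmetric functions $f_\ell$ such that
$$f(\alpha,\gamma)=\sigma(\alpha)+\sigma(\gamma)+\sum_\ell f_\ell(\alpha_\ell,\gamma_\ell).$$
The terms in $\sigma$ cancel when $f$ is summed over the pairs in an allowed triple. The coordinates
of an allowed triple can be varied independently. Therefore $f_\ell(a,a)+2f_\ell(a,b)$ takes a single
value $\kappa_\ell$ for all distinct $a,b\in[m_\ell]$, and $\sum_\ell\kappa_\ell=0$.

Now sum over the pairs of a balanced set of size $v$. The terms in $\sigma$ vanish because $v-1$ is
even. Fix $\ell$, and let $\phi_\ell$ have class sizes $s_1,\ldots,s_{m_\ell}$. By (i) there are
integers $e_{ab}$, for $a\neq b$, with $e_{ab}+e_{ba}=s_as_b/2$. By (ii), their sum is
$\sum_a\binom{s_a}{2}=v(v-1)/6$. By transferring units between $e_{ab}$ and $e_{ba}$, with negative
values permitted, we can arrange that $\sum_{b\neq a}e_{ab}=\binom{s_a}2$ for every $a$. The
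contribution of $f_\ell$ is then
$$\sum_{a\neq b}e_{ab}\big(f_\ell(a,a)+2f_\ell(a,b)\big)=\tfrac{v(v-1)}6\,\kappa_\ell,$$
and these contributions add up to $0$.
\end{proof}

In the next two lemmas, $V$ is a balanced set containing $V_0$, and $G$ is the leave of a partial
triple system on $V$ whose triples are all allowed. We assume that every edge of $G$ is a transverse
pair in $V_0$. Since $|V|$ is odd, all degrees in $G$ are even.

\begin{lemma}\label{ClusterLattice}
For each transverse pair $ij$ of indices, let $e(ij)$ be the number of edges of $G$ between $C_i$ and
$C_j$. Then $e$ is an integral combination of the members of $\cA$, each regarded as the incidence
vector of its three pairs.
\end{lemma}

\begin{proof}[{\bf Proof}]
Let $y$ be a function from the transverse pairs of indices to $\Q/\Z$ which sums to $0$ on each
member of $\cA$. By Lemma \ref{Dual}, we must show that $\sum e(ij)y(ij)=0$.

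Let $i$ and $i'$ have the same label. For $j$ outside their groups put $\Delta(j)=y(ij)-y(i'j)$. Given
two such indices $j$ and $j'$, Lemma \ref{Labels}(a) provides an index $j''$, outside the groups of
$i,i',j,j'$, such that $\{i,j,j''\}$ and $\{i,j',j''\}$ are allowed. Then
$\Delta(j)=-\Delta(j'')=\Delta(j')$. So $\Delta$ has a constant value $\sigma(i,i')$, and
$2\sigma(i,i')=0$. If $i''$ also has this label then $\sigma(i,i')+\sigma(i',i'')=\sigma(i,i'')$, as
we see by choosing $j$ outside all three groups.

Choose one index $i_\alpha$ of each label $\alpha$, and put $\sigma(i)=\sigma(i,i_\alpha)$ when $i$ has
label $\alpha$. Let $f(ij)=y(ij)+\sigma(i)+\sigma(j)$. Then $f$ sums to $0$ on each member of $\cA$,
and $f(ij)=f(i'j)$ whenever $i$ and $i'$ have the same label and both sides are defined. Since
$t\geq5$, any two transverse pairs with the same labels are joined by three such replacements. Hence
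$f$ is a function of labels which satisfies the hypotheses of Lemma \ref{LabelLattice}.

The degrees in $G$ are even, so $\sum e(ij)y(ij)$ is the sum of $f$ over the edges of $G$. This equals
the sum of $f$ over all pairs in $V$, because the remaining pairs are partitioned into allowed
triples. By Lemma \ref{LabelLattice}, it is $0$.
\end{proof}

\begin{lemma}\label{Correction}
For each transverse pair $ij$ and each $x\in C_i$, let $d(x,j)$ be the number of points of $C_j$ not
adjacent to $x$ in $G$. Suppose that all these numbers are at most $D$, where $D\geq1$. Then there are
integers $h(x,A)$, defined for $i\in A\in\cA$ and $x\in C_i$, such that
\begin{itemize}
\item[(a)] $\sum_{A\supseteq\{i,j\}}h(x,A)=d(x,j)$ for each transverse pair $ij$ and each $x\in C_i$;
\item[(b)] for each $A\in\cA$, the sum $\sum_{x\in C_i}h(x,A)$ is the same for all three $i\in A$; and
\item[(c)] $|h(x,A)|\leq CD$, where $C$ depends only on $\cA$.
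\end{itemize}
\end{lemma}

\begin{proof}[{\bf Proof}]
The members of $\cM$ add up to the all-ones vector. So Lemmas \ref{ClusterLattice} and
\ref{Bounded}(a) give integers $H(A)=O(nD)$ such that
$$\sum_{A\supseteq\{i,j\}}H(A)=n^2-e(ij)=\sum_{x\in C_i}d(x,j)$$
for each transverse pair $ij$.

Fix $i$. Let $L$ be the graph on the indices outside the group of $i$ in which $jj'$ is an edge when
$\{i,j,j'\}\in\cA$. Any two vertices of $L$ have a common neighbour, by Lemma \ref{Labels}(a). The
number $g(t-1)$ of vertices of $L$ is even, because $\cM$ induces a perfect matching of $L$. Hence
$\sum_jd(x,j)=ng(t-1)-\deg_G(x)$ is even for each $x\in C_i$. By Lemma \ref{Even}, each vector
$d(x,\cdot)$ lies in the lattice generated by the edges of $L$. Apply Lemma \ref{Bounded}(b) to the
incidence matrix of $L$, with $z=(H(A))_{A\ni i}$ and with a constant multiple of $D$ in place of $D$.
We obtain integers $h(x,A)$ satisfying (a) and (c), with $\sum_{x\in C_i}h(x,A)=H(A)$. Doing this for
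every $i$ gives (b).
\end{proof}

\section{Partial systems with few bicolourings}

We now find a sparse partial triple system whose bicolourings are all close to one of
$\phi_1,\ldots,\phi_k$. We start with the hypergraph $\cA$. The idea of prescribing bicolourings as
the coordinates of a product is due to Zhao, Diao and Wang \cite{ZDW}, and the next lemma is a variant
of their result. Our proof adapts the familiar ultrafilter proof of Arrow's theorem.

\begin{lemma}\label{Rigid}
If every member of $\cA$ is bichromatic under a colouring $\psi$ of $I$, then $\psi$ is one of
$\phi_1,\ldots,\phi_k$.
\end{lemma}

\begin{proof}[{\bf Proof}]
Suppose that $i$ and $i'$ have the same label $\alpha$, lie in different groups, and have different
colours. In three further groups, choose indices with a common label opposite to $\alpha$. Each has
colour $\psi(i)$ or $\psi(i')$. So two of them, together with $i$ or $i'$, form a monochromatic member
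of $\cA$, a contradiction. It follows that $\psi$ depends only on labels. We regard it as a colouring
of $\Lambda$ under which all allowed triples are bichromatic. In particular, opposite labels have
different colours.

Let $\alpha$ and $\beta$ be opposite. For $S\subseteq[k]$, let $\alpha^S$ agree with $\beta$ on $S$ and
with $\alpha$ on its complement $\overline S$. The triple $(\alpha,\beta,\alpha^S)$ is allowed, so
$\psi(\alpha^S)\in\{\psi(\alpha),\psi(\beta)\}$. Call $S$ \emph{decisive} if
$\psi(\alpha^S)=\psi(\beta)$. Exactly one of $S$ and $\overline S$ is decisive, because $\alpha^S$ and
$\alpha^{\overline S}$ are opposite. If $S$ and $T$ are decisive then so is $S\cap T$, because
$(\alpha^S,\alpha^T,\alpha^{\overline{S\cap T}})$ is allowed. The empty set is not decisive, so these
facts imply that exactly one singleton is decisive. Call its element $\ell(\alpha,\beta)$. Taking
complements shows that $\ell(\alpha,\beta)=\ell(\beta,\alpha)$.

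Thus $\ell(\alpha,\beta)$ is the only coordinate $\ell$ for which changing $\alpha_\ell$ to
$\beta_\ell$ changes the colour of $\alpha$. Suppose that $\beta'$ is also opposite to $\alpha$ and
that $\ell(\alpha,\beta')\neq\ell(\alpha,\beta)$. Then an opposite of $\alpha$ which agrees with $\beta$
at $\ell(\alpha,\beta)$ and with $\beta'$ at $\ell(\alpha,\beta')$ would have two such coordinates. So
$\ell(\alpha,\beta)$ does not depend on $\beta$. By symmetry, and since any two labels have a common
opposite, it is a constant $\ell$. Therefore changing one coordinate of a label changes its colour if
and only if that coordinate is the $\ell$th. This means that $\psi=\phi_\ell$.
\end{proof}

The system in the next lemma plays the part taken in \cite{HP} by the partial designs of large
chromatic number of Erd\H os and Hajnal \cite{EH}.

\begin{lemma}\label{Plant}
Let $\theta>0$ and let $n$ be sufficiently large. Then there is a partial triple system $\cP$ on $V_0$,
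consisting of allowed transverse triples, such that
\begin{itemize}
\item each point lies in at most $\sqrt n$ triples of $\cP$; and
\item each bicolouring of $\cP$, after renaming its colours, agrees with some $\phi_\ell$ at all but at
most $\theta n$ points.
\end{itemize}
\end{lemma}

\begin{proof}[{\bf Proof}]
Say that a colouring of $V_0$ \emph{violates} an allowed transverse triple if that triple is not
bichromatic under it. Let $c=\min\{\frac14,\frac\theta{12}\}$, and call a colouring \emph{bad} if it
violates more than $cn^3$ triples.

Suppose that $\psi$ is not bad. Form a set $F$ by choosing one point from each cluster, uniformly and
independently. Call a point \emph{spoiled} if it forms a violated triple with two points of $F$. The
expected number of violated triples inside $F$ is at most $c$, and the expected number of spoiled
points is at most $3cn$. By Markov's inequality, some $F$ contains no violated triple and has at most
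$\theta n$ spoiled points. By Lemma \ref{Rigid}, we may rename the colours so that $\psi$ agrees with
some $\phi_\ell$ on $F$. If $x\in C_i$ is not spoiled, then Lemma \ref{Rigid} also applies to
$(F\setminus C_i)\cup\{x\}$. So $x$ has the colour of the other points with its label in this set, and
$\psi(x)=\phi_\ell(x)$.

It is therefore enough to choose $\cP$ so that every bad colouring violates one of its triples. We add
triples one at a time. An allowed transverse triple is \emph{available} if it shares no pair with a
chosen triple and each of its points lies in fewer than $\lfloor\sqrt n\rfloor$ chosen triples. While
at most $n^{5/4}$ triples have been chosen, only $O(n^{11/4})$ are unavailable, so each bad colouring
violates at least $cn^3/2$ available triples. Consider the bad colourings which violate no triple
chosen so far. By averaging, some available triple is violated by a proportion at least $c/(2N^3)$ of
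them, and we add such a triple. There are at most $(Nn)^{Nn}$ colourings, so none of these remains
after $O(n\log n)$ steps.
\end{proof}

\section{Asymptotic existence of systems with given class sizes}

One more lemma is needed before the main construction. It uses a standard switching argument to find
triples with prescribed degrees.

\begin{lemma}\label{Realise}
Let $X$, $Y$ and $Z$ be disjoint sets of size $n$. Let $F$ be a graph in which each of their points has
at most $D$ neighbours in each of the two other sets. Let $b>0$ satisfy $12(D+3b)<n$, and let $a$ be an
integer-valued function on $X\cup Y\cup Z$, with values between $b$ and $3b$, which has the same sum on
each of the three sets. Then there is a partial triple system which covers no edge of $F$, in which
every triple meets $X$, $Y$ and $Z$ and every point $x$ lies in exactly $a(x)$ triples.
\end{lemma}

\begin{proof}[{\bf Proof}]
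Since the three sums agree, there is a multiset of triples meeting $X$, $Y$ and $Z$ with the required
degrees. Give each edge of $F$ capacity $0$ and each other pair capacity $1$. Choose the multiset to
minimise the total amount by which pairs are covered beyond their capacity.

Suppose that this amount is positive. Without loss of generality, some triple $\{x,y,z\}$ has $x\in X$,
$y\in Y$, and the pair $xy$ over capacity. Call a pair \emph{free} if it is uncovered and not in $F$.
We seek a triple $\{x',y',z'\}$ in the multiset, with $x'\in X$, for which $x'y$, $x'z$, $xy'$ and
$xz'$ are free. This excludes at most $4(D+3b)$ points, and hence at most $12b(D+3b)<bn$ triples. There
are at least $bn$ triples, so a suitable one exists. Replacing the two triples by $\{x',y,z\}$ and
$\{x,y',z'\}$ preserves the degrees and reduces the amount, a contradiction.
\end{proof}

\begin{theorem}\label{General}
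For any interior vectors $p^{(1)},\ldots,p^{(k)}$ there is a $\delta>0$ such that the following holds
for all sufficiently large $v$. For each $\ell\in[k]$, let $s^{(\ell)}$ be an $m_\ell$-split of $v$ with
$s^{(\ell)}_c\geq(1-\delta)p^{(\ell)}_cv$ for all $c$. Then there is an {\rm STS}$(v)$ with exactly $k$
bicolourings, the $\ell$th of which has class sizes $s^{(\ell)}$.
\end{theorem}

\begin{proof}[{\bf Proof}]
We use the notation of Section 2. Let $q$ be a positive integer such that $\omega=q\nu$ takes integer
values, and let $\Omega=qg(t-2)$. By (\ref{Sum}),
\begin{equation}\label{Omega}
\sum_{A\in\cA,\ A\supseteq\{i,j\}}\omega(A)=\Omega\quad\hbox{for each transverse pair $ij$.}
\end{equation}
Put
$$\epsilon=\min\Big\{\frac{\epsilon_0}2,\frac1{50}\Big\}\qquad\hbox{and}\qquad
\eta=\min\Big\{\frac\epsilon{3\Omega},\frac1{2qg(t-1)}\Big\}.$$
We take $\delta$ small in terms of everything fixed so far, and then $v$ large. Constants implicit in
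$O(\cdot)$ do not depend on $\delta$ or $v$.

Let $n$ be the largest integer with $n\equiv1\pmod M$ and $Nn\leq(1-\delta)v$. Let $V=V_0\cup R$, where
$R$ is a set of $v-Nn=O(\delta n)$ new points. Under $\phi_\ell$, the set $V_0$ has
$Nnp^{(\ell)}_c\leq s^{(\ell)}_c$ points of colour $c$. So we can label $R$, one coordinate at a time,
so that each $\phi_\ell$ has class sizes $s^{(\ell)}$ on $V$. Then $V$ is balanced. We construct an
STS$(v)$ on $V$ using only allowed triples, and then determine its bicolourings.

\medskip\noindent{\bf Covering the pairs inside groups.}
Start with the system $\cP$ given by Lemma \ref{Plant} for $\theta=\eta/2$. On each of the $t$ groups
of $V_0$, place a $3$-GDD of type $g^n$ from Lemma \ref{GDD}. These do not conflict with $\cP$, which
covers only transverse pairs. Each point of $V_0$ now lies in $g-1$ uncovered pairs inside its group.

We extend these pairs to allowed triples one at a time, using no point more than $Ng$ times as the
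third point. For a given pair, choose a cluster in another group whose label completes an allowed
triple. There are fewer than $Ngn/2$ pairs to be treated, so fewer than $n/2$ points of this cluster
have been used $Ng$ times. Throughout the process each point lies in $O(\sqrt n)$ covered transverse
pairs, so only $O(\sqrt n)$ further points of the cluster are unsuitable. Hence a third point can
always be found.

\medskip\noindent{\bf Covering the pairs that meet $R$.}
Extend each pair inside $R$ in turn to an allowed triple with third point in $V_0$. This is possible
because at most $2|R|<n$ points of a cluster with a suitable label are ruled out.

Next consider each $x\in R$ in turn. Let $U$ be its current neighbourhood in the leave. Then
$U\subseteq V_0$, $|U|$ is even, and $|V_0\setminus U|\leq|R|$. Let $L$ be the graph on $I$ whose edges
are the transverse pairs $ij$ for which $(x,i,j)$ is allowed. By Lemma \ref{Labels}(a), any two of its
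vertices have a common neighbour. By (\ref{Sum}), the edge weights $n\nu(x,i,j)/(g(t-1))$ sum to $n$ at
each vertex, and each is at least $2\eta n$. Round these weights down. The differences between the
numbers $|U\cap C_i|$ and the resulting vertex sums are $O(\delta n)$ and have even total. By Lemmas
\ref{Even} and \ref{Bounded}(a), changing each weight by $O(\delta n)$ gives integers $u(ij)\geq\eta n$
with $\sum_ju(ij)=|U\cap C_i|$ for every $i$.

Partition each $U\cap C_i$ into sets $U_{ij}$ of sizes $u(ij)$. For each edge $ij$ of $L$, choose a
perfect matching of uncovered pairs between $U_{ij}$ and $U_{ji}$, and add $x$ to each of its pairs to
form triples. Each point of $R$ accounts for at most one covered transverse pair at any point of $V_0$,
so there are always only $O(\delta n)$ such pairs at each point. Thus the bipartite graph of uncovered
pairs between $U_{ij}$ and $U_{ji}$ has minimum degree at least $u(ij)/2$, and the matching exists by
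Hall's theorem.

\medskip\noindent{\bf Correcting the degrees.}
Every edge of the leave is now a transverse pair in $V_0$, and Lemma \ref{Correction} applies with
$D=O(\delta n)$. Let $d(x,j)$ and $h(x,A)$ be as in that lemma, and let
$K=\lfloor\epsilon n/\Omega\rfloor$. Since $\delta$ is small, $d(x,j)\leq\epsilon n/2$ and
$|h(x,A)|\leq K/2$.

For each $A\in\cA\setminus\cM$ in turn, we add triples meeting the three clusters of $A$, so that each
point $x$ of these clusters lies in exactly $K\omega(A)-h(x,A)$ of them. These numbers lie between $b$
and $3b$, where $b=K\omega(A)/2\leq\epsilon n/2$. They have the same sum on the three clusters, by
Lemma \ref{Correction}(b). By (\ref{Omega}), the number of covered pairs joining a point to a cluster
in another group never exceeds $\epsilon n/2+3K\Omega/2\leq2\epsilon n$. Since
$12(2\epsilon n+3b)\leq42\epsilon n<n$, Lemma \ref{Realise} supplies the triples without covering any
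pair twice.

\medskip\noindent{\bf Completing the system.}
Let $i$ and $j$ be distinct members of a triple $B\in\cM$, and let $x\in C_i$. No other member of $\cM$
contains $\{i,j\}$. So, by (\ref{Omega}) and Lemma \ref{Correction}(a), the number of neighbours of $x$
in $C_j$ in the leave is now
$$n-d(x,j)-\sum_{A\supseteq\{i,j\},\ A\neq B}\big(K\omega(A)-h(x,A)\big)
=n-K\big(\Omega-\omega(B)\big)-h(x,B).$$
This is the same for both choices of $j\in B\setminus\{i\}$, and we have seen that it is at least
$(1-2\epsilon)n$. By Theorem \ref{Tri}, the part of the leave on the three clusters of $B$ decomposes
into triangles, and these are allowed triples. Doing this for every $B\in\cM$ covers the whole leave.
We obtain an STS$(v)$ for which $\phi_1,\ldots,\phi_k$ are bicolourings. They are distinct, because two
labels differing only in coordinate $\ell$ are separated by $\phi_\ell$ and by none of the others.

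\medskip\noindent{\bf Excluding other bicolourings.}
Let $x\in V$ have label $\alpha$, and let $\gamma$ be opposite to $\alpha$. Then $x$ lies in at least
$\eta n$ triples whose other two points have labels $\alpha$ and $\gamma$. For $x\in R$, this holds
because $u(ij)\geq\eta n$. For $x\in C_i$, choose $A\in\cA$ containing $i$ with labels
$\alpha,\alpha,\gamma$. The number of triples through $x$ that we placed on the clusters of $A$ is at
least $K/2\geq\eta n$ if $A\notin\cM$, and at least $(1-2\epsilon)n$ if $A\in\cM$.

Let $\psi$ be any bicolouring of the system. The system contains $\cP$, and $|R|<\eta n/2$. So, after
renaming colours, $\psi$ agrees with some $\phi_\ell$ outside a set $S$ of fewer than $\eta n$ points.
Let $x$ be any point, let $\alpha$ be its label, and let $c\in[m_\ell]\setminus\{\alpha_\ell\}$. Choose
$\gamma$ opposite to $\alpha$ with $\gamma_\ell=c$. The triples just described are disjoint apart from
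$x$, so one of them has its other two points outside $S$. These points have colours $\alpha_\ell$ and
$c$ under $\psi$, and hence $\psi(x)\in\{\alpha_\ell,c\}$. There are at least two choices for $c$, so
$\psi(x)=\alpha_\ell$. Thus $\psi=\phi_\ell$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Three}}]
By (ii), a $3$-split of $v$ satisfies $\sum_c(s_c-\frac v3)^2=\frac{2v}3$. So each $s_c$ is at least
$\frac v3-\sqrt v$. Apply Theorem \ref{General} with $k=1$ and $p^{(1)}=(\frac13,\frac13,\frac13)$.
\end{proof}

\section{The case of four or more colours}

To deduce Theorem \ref{Main} we need, for each $m\geq4$ and each large admissible $v$, an $m$-split to
which Theorem \ref{General} applies. We use the following consequence of the equidistribution of
integer points on spheres.

\begin{theorem}[\cite{Du,DSP}]\label{Duke}
Let $\kappa>0$. For all sufficiently large $T\equiv3\pmod8$, every real point of the sphere
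$x^2+y^2+z^2=T$ is within distance $\kappa\sqrt T$ of an integer point of that sphere.
\end{theorem}

For a vector $p$ of length at least $4$, let $p^*$ be obtained by replacing $p_c$ with
$\frac12(p_1+p_2+p_3+p_4)-p_c$ for each $c\in[4]$. This operation preserves the sum of the entries and
the sum of their squares.

\begin{lemma}\label{Targets}
For each $m\geq4$ there is a vector $p$ of length $m$ such that $p$ and $p^*$ are both interior.
\end{lemma}

\begin{proof}[{\bf Proof}]
Let $\Sigma_m$ be the sphere of real vectors of length $m$ with sum $1$ and sum of squares $\frac13$.
Let $O_m$ be the relatively open set of those $p\in\Sigma_m$ for which $p$ and $p^*$ have positive
entries and satisfy (\ref{Strict}). Projection from the rational point
$(\frac13,\frac13,\frac13,0,\ldots,0)$ shows that rational points are dense in $\Sigma_m$. So it is
enough to prove that $O_m$ is non-empty, which we do by induction on $m$.

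For $m=4$, take $p=\frac19(4,3,1,1)$, for which $p^*=\frac1{18}(1,3,7,7)$. Both satisfy (\ref{Strict}),
since for positive entries and $|J|\leq3$ it fails only when $J$ indexes three equal entries.

Now let $p\in O_m$, and note that $p_1,\ldots,p_4$ are not all equal. For small $\xi>0$, we can append
an entry $\xi$ and then slightly translate and rescale the first four entries to obtain
$w\in\Sigma_{m+1}$. As $\xi\to0$ we have $w\to(p,0)$ and $w^*\to(p^*,0)$. By continuity, $w$ and $w^*$
have positive entries and satisfy (\ref{Strict}), except perhaps for $J=\{m+1\}$ and $J=[m]$. The first
of these is trivial. The second reads $1-3\xi^2>(1-\xi)^2$, which holds for $\xi<\frac12$. So
$w\in O_{m+1}$.
\end{proof}

\begin{lemma}\label{Splits}
Let $p$ be as in Lemma \ref{Targets} and let $\kappa>0$. Then each sufficiently large admissible $v$
has an $m$-split $s$ with $\|s/v-p\|<\kappa$ or $\|s/v-p^*\|<\kappa$.
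\end{lemma}

\begin{proof}[{\bf Proof}]
For $c\geq5$, let $s_c$ be an even integer within $1$ of $p_cv$. Put
$$u=v-\sum_{c\geq5}s_c,\qquad W=\frac{v^2+2v}3-\sum_{c\geq5}s_c^2,\qquad T=4W-u^2.$$
Since $v$ is admissible, $u$ is odd and $W$ is an integer congruent to $1$ modulo $4$. Hence
$T\equiv3\pmod8$. Let
$$P=(p_1+p_2-p_3-p_4,\ p_1-p_2+p_3-p_4,\ p_1-p_2-p_3+p_4).$$
This vector is non-zero, and $\sqrt T/v$ tends to its Euclidean length as $v\to\infty$. By Theorem
\ref{Duke}, there are integers $x,y,z$ with $x^2+y^2+z^2=T$ and $(x,y,z)/v=P+o(1)$. All three are odd,
because $T\equiv3\pmod 8$.

The two even numbers $u\pm(x+y+z)$ have sum $2u\equiv2\pmod4$. So, after negating $(x,y,z)$ if
necessary, the numbers
$$s_1=\frac{u+x+y+z}4,\quad s_2=\frac{u+x-y-z}4,\quad s_3=\frac{u-x+y-z}4,\quad s_4=\frac{u-x-y+z}4$$
are integers. Their sum is $u$ and the sum of their squares is $(u^2+T)/4=W$. Since $W\equiv1\pmod4$,
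exactly one of them is odd. Finally, $s/v$ is $p^*+o(1)$ if we negated $(x,y,z)$ and $p+o(1)$ if we did
not. In particular its entries are positive for large $v$, so $s$ is the required split.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Main}}]
Necessity was shown in Section 1. For sufficiency, let $m_1,\ldots,m_k$ be a list in which each $m$
occurs $r_m$ times. If $m_\ell=3$, let $p^{(\ell)}=(\frac13,\frac13,\frac13)$. Otherwise, let
$p^{(\ell)}$ be either of the two vectors of length $m_\ell$ given by Lemma \ref{Targets}. There are at
most $2^k$ choices in all, so one $\delta$ and one lower bound on $v$ serve in Theorem \ref{General}
for all of them.

Let $v$ be a large admissible order. For each $\ell$ with $m_\ell\geq4$, Lemma \ref{Splits} gives a
split $s^{(\ell)}$ which satisfies the hypothesis of Theorem \ref{General} for one of the two choices
of $p^{(\ell)}$.

If $r_3>0$ then, by (iii), $v=x^2+xy+y^2$ for some integers $x$ and $y$, which are $O(\sqrt v)$. We have
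$v\equiv(x+2y)^2\pmod3$. After negating $x$ and $y$ if necessary, $x+2y\not\equiv2\pmod3$, and so
$c=(v-x-2y)/3$ is an integer. The integers $c+x+y$, $c+y$ and $c$ are $\frac v3+O(\sqrt v)$, have sum
$v$, and satisfy (ii). Their squares add up to $(v^2+2v)/3\equiv1\pmod4$, so they also satisfy (i). We
use this split for each $\ell$ with $m_\ell=3$.

Theorem \ref{General} now gives an STS$(v)$ with exactly $k$ bicolourings, which use $m_1,\ldots,m_k$
colours respectively.
\end{proof}

\end{document}
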